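# Transient Chaos Provably Generates Chimeras in SQUID Arrays of Any Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of three magnetically coupled superconducting quantum interference devices (SQUIDs) indicate that small chimeras are reached through chaotic transients. In this work we prove this scenario for the same equations and a sinusoidal drive, for any number $N\ge3$ of SQUIDs and any positive definite coupling matrix. For every sufficiently weak damping we construct an open set of parameters, with a strong slow drive, on which every solution can be classified. Almost every solution converges to a stable periodic state, and these states include chimeras of every spatial pattern. All other solutions converge to hyperbolic chaotic saddles. The tail of the escape time distribution is exponential, with a rate set by a one-dimensional map. We determine exactly which basins meet at each boundary point and obtain cases where every basin is a Wada basin. The dimension of the boundary can be made arbitrarily close to that of the phase space.

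## I. INTRODUCTION

A network of identical oscillators can divide itself into a synchronized group and an unsynchronized remainder. Such *chimera* states were found in phase oscillators [1], and versions of them occur in networks of only a few units [2]. They are closely tied to chaos: in finite rings of phase oscillators the chimera is itself a chaotic transient [3]. A separate question is what the network does before a chimera appears.

Transient chaos is caused by a nonattracting chaotic set, which holds nearby trajectories for some time before they leave for an attractor [4]. Its usual signatures are exponentially distributed escape times and fractal basin boundaries. A boundary point is a *Wada point* if each of its neighborhoods meets at least three basins, and a basin is a *Wada basin* if all its boundary points are Wada points [5].

We consider an array of magnetically coupled SQUIDs, where chimeras were predicted in Ref. [6] and traced to the multistability of a single SQUID in Ref. [7]. Banerjee and Sikder [8] simulated three SQUIDs and concluded that their small chimeras are generated by transient chaos. Their evidence was an exponential fit to escape times and successive magnifications of basin boundaries. They left larger arrays open. Other numerical studies have found hyperchaos in the SQUID trimer [9], fractal and riddled chimera basins in coupled maps [10], and transient chimeras supported by chaotic saddles [11]. On the analytic side, homoclinic chaos is known for a SQUID pair [12], and escape rates have been established for weakly coupled expanding maps [13]. We know of no earlier proof of the scenario of Ref. [8] in a SQUID array.

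In this work we give such a proof. It holds for every $N\ge3$, covers the entire phase space, and does not require weak coupling. A strong slow drive makes the Josephson nonlinearity act as two short kicks per period. We time these kicks to coincide with a recurrence of the normal modes of the array, which undoes the mixing caused by the coupling. The array then behaves like $N$ slightly perturbed copies of an interval map. This regime differs from the weak, nearly resonant drive simulated in Ref. [8].

Several ingredients have precedents. Replacing a harmonic drive of a Josephson junction by kicks appears in Ref. [14], and strongly damped kicked systems are reduced to one-dimensional maps in Ref. [15]. Continuation from an uncoupled limit is used for multistable networks in Ref. [16] and for weak chimeras in Ref. [17]. Our construction of orbits from symbols follows the anti-integrable method [18].

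Section II introduces the model and its reduction and states the main theorem. Section III classifies the solutions and treats the escape times and the basins. Section IV discusses limitations, and Appendix A proves the reduction.

## II. THE MODEL, COLLECTIVE STATES AND MAIN RESULT

### A. THE MODEL EQUATIONS AND COLLECTIVE STATES

The normalized fluxes obey [6,8]

$$\ddot\phi_n+\gamma\dot\phi_n+\beta\sin(2\pi\phi_n)=\sum_{n'=1}^N(\Lambda^{-1})_{nn'}\,(\phi_{ac}\cos\Omega t-\phi_{n'}).\tag{1}$$

We allow any symmetric positive definite matrix $\Lambda$. The dipole chain has $\Lambda_{nn}=1$ and $\Lambda_{nn'}=\lambda_0|n-n'|^{-3}$. By diagonal dominance it qualifies for all $N$ when $|\lambda_0|\le0.41$, which includes the value $\lambda_0=-0.05$ of Ref. [8].

Let $T=2\pi/\Omega$. The *record* of SQUID $n$ is the sequence of phases $2\pi\phi_n(jT)$ modulo $2\pi$. These are the phases in the Kuramoto order parameter, sampled once per period. Two SQUIDs are *synchronized* if their records agree within a small tolerance. A state is *synchronous* if all SQUIDs are synchronized. Extending the classification of Ref. [8], we call it a *chimera* if some, but not all, of them are. Corollary 4 treats synchrony at all times.

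### B. REDUCTION TO AN INTERVAL MAP

The relevant map is

$$f(w)=K(1-\cos w).$$

Its critical points are the multiples of $\pi$, its critical values are $0$ and $2K$, and $0$ is a superstable fixed point. We choose $K$ so that $2K$ lies on a superstable cycle.

**Lemma 1.** *Let $q\ge1$ be an integer and $K_0\ge20q$. There is $K\in[K_0,K_0+2\pi]$ such that the points $a_j=f^j(\pi)$, $1\le j\le q$, form a cycle with $a_q\equiv\pi \pmod{2\pi}$. The elements of $\mathcal A=\{0,a_1,\dots,a_q\}$ are at least $3\pi$ apart and are distinct modulo $2\pi$.*

*Proof.* For $j=2,\dots,q$ choose windows $[2\pi i_j,2\pi i_j+\pi]$ inside $[K_0/2+\pi,3K_0/2]$, with integers $i_j$ spaced by two. They fit because $K_0\ge20q$.

As $K$ varies, $a_1=2K$ sweeps an interval of length $4\pi$. This settles $q=1$. For $q>1$, restrict $K$ to an interval on which $a_1$ sweeps exactly one translate of $[\pi/3,2\pi/3]$ by a multiple of $2\pi$.

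Whenever $a_j$ sweeps such a translate, $a_{j+1}=K(1-\cos a_j)$ takes all values in $[K_0/2+\pi,3K_0/2]$. If $j+1<q$, restrict $K$ further so that $a_{j+1}$ sweeps exactly the middle third of its window. At the last step, choose $K$ so that $a_q$ is the right endpoint of its window.

Then $f(a_q)=a_1$, and the windows give the separation. No $a_j$ with $j<q$ is a multiple of $\pi$, so the period is exactly $q$ also modulo $2\pi$. ∎

We fix such a $K$ and put $M=\lfloor2K/\pi\rfloor$. Elements of $\mathcal A$ are *letters*, and elements of $\mathcal A^N$ are *patterns*. All vector norms are maximum norms. The notation $\asymp$ means that a ratio is bounded above and below by positive constants.

**Proposition 2.** *Let $\eta,R>0$. For every sufficiently small $\gamma>0$ there is a nonempty open set of parameters, of sizes*

$$\beta\asymp\gamma^{-1/2},\qquad\Omega\asymp\gamma,\qquad\phi_{ac}\asymp\gamma^{-3},\tag{2}$$

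*with the following property. In suitable affine coordinates $z=(w,y)\in\mathbb R^N\times\mathbb R^N$ at time $-T/4$, the period map of Eq. (1) is $H^2$ for an analytic diffeomorphism $H$. Writing $F(z)=(f(w_1),\dots,f(w_N),0)$, we have*

$$|H(z)-F(z)|\le\eta(1+|z|)\ \ \text{for all }z,\qquad\|DH(z)-DF(z)\|\le\eta\ \ \text{for }|z|\le R.\tag{3}$$

*For $|z|\le R$, the phase $2\pi\phi_n(0)$ is within $\eta$ of $w_n-\pi/4$ modulo $2\pi$. These estimates persist under small changes of $\gamma$ and $\Lambda$. The construction commutes with every permutation of the SQUIDs that preserves $\Lambda$.*

The proof is in Appendix A.

### C. THE MAIN RESULT

Let $\kappa_f$ be the escape rate of $f$. That is, the length of the set of points not yet close to $\mathcal A$ after $j$ iterations decays like $e^{-\kappa_fj}$. We show below that $\kappa_f$ exists and is positive.

The *escape time* $\tau$ of a solution is the time after which its state, sampled once per period, stays within a fixed small distance of its limiting periodic solution.

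**Theorem 3.** *Fix $N\ge3$, $\Lambda$, $\delta>0$, and $q,K$ as in Lemma 1. For every sufficiently small $\gamma>0$ there is a nonempty open set of parameters $(\beta,\Omega,\phi_{ac})$, of sizes (2), on which Eq. (1) has the following properties.*

**(a) Final states.** *Each pattern $\ell\in\mathcal A^N$ labels an exponentially stable periodic solution. Its $n$-th record is within $\delta$ of $f^{2j}(\ell_n)-\pi/4$ for all $j$. The basins of these $(q+1)^N$ solutions together have full Lebesgue measure in $\mathbb R^{2N}$.*

**(b) Chaotic saddles.** *Under a fixed iterate $P$ of the period map, every other solution converges to one of finitely many nonattracting hyperbolic sets $\Gamma(S,\ell)$. Here $S$ is any nonempty set of SQUIDs, and $\ell$ assigns letters to the rest. On $\Gamma(S,\ell)$, the map $P$ is conjugate to a mixing subshift of finite type. It has exactly $|S|$ positive Lyapunov exponents and topological entropy at least $2|S|\ln M$ per drive period.*

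**(c) Escape times.** *There is $\kappa>0$, with $|\kappa T/2-\kappa_f|<\delta$, such that for initial conditions uniform in any sufficiently large ball*

$$\operatorname{Prob}(\tau>t)\asymp e^{-\kappa t}\qquad(t\to\infty).$$

**(d) Wada property.** *The union $\mathcal B$ of the basin boundaries consists of the initial conditions in (b). A point converging to $\Gamma(S,\ell)$ lies on the boundary of exactly $(q+1)^{|S|}$ basins, those of the patterns that agree with $\ell$ outside $S$. If $q$ is even, the basin of every attractor is a Wada basin.*

**(e) Dimension.** *The Hausdorff dimension of $\mathcal B$ satisfies*

$$2N-1+\frac{\ln M}{\ln(K+1)}\le\dim_H\mathcal B\le2N-\frac{\kappa T}{2\ln(K+1)}.$$

For small $\delta$, two SQUIDs are synchronized exactly when they carry the same letter. If $q\ge N$, any prescribed group can carry the letter $0$ while all other SQUIDs carry pairwise different nonzero letters.

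If $q\ge3$, a SQUID with letter $0$ has a constant record, up to $\delta$. The others have subharmonic records of period $q/\gcd(q,2)$. This is a stroboscopic counterpart of the frequency splitting that defines weak chimeras [2].

## III. CHIMERA STATES AND TRANSIENT CHAOS

### A. CLASSIFICATION AND DYNAMICS OF THE POSSIBLE STATES

We begin with the interval map. Let $J\subset[0,2K]$ be the compact set of points not attracted to $\mathcal A$. We use two standard results [19].

- *Singer's theorem.* For an interval map with negative Schwarzian derivative, every nonrepelling periodic orbit attracts a critical point or an endpoint.
- *Mañé's theorem.* For a $C^2$ interval map, a compact invariant set is uniformly expanding if it contains no critical point and all its periodic orbits are hyperbolic repelling.

The Schwarzian derivative of $f$ is $-1-\frac32\cot^2w<0$. All critical points and both endpoints map into $\mathcal A$. Hence $J$ is uniformly expanding, and we can fix an even multiple $m$ of $q$ such that $g=f^m$ satisfies $|g'|\ge4$ on $J$.

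Each letter is a superstable fixed point of $g$. Choose $\rho<1$ such that $|g'|\le1/4$ on the closures of $Q_a=(a-\rho,a+\rho)$, $a\in\mathcal A$. Define

$$X=[-\rho,2K+\rho],\qquad V_0=[0,2K]\setminus\bigcup_aQ_a,\qquad V_j=\{w\in X:g^j(w)\in V_0\}.$$

Then $V_{j+1}\subset\operatorname{int}V_j$ and $\bigcap_jV_j=J$. Critical points of $g$ map into $\mathcal A$, so $g$ maps each component of $V_{j+1}$ diffeomorphically onto a component of $V_j$.

Fix $s\ge1$ with $|g'|\ge3$ on $V=V_s$, and call the finitely many components of $V$ *symbols*. The transition $I\to I'$ is *admissible* if $I'\subset g(I)$. In that case $I'$ lies in the interior of $g(I)$; otherwise the two intervals are a positive distance apart.

By Lemma 1, each component of $V_0$ is longer than $2\pi$, so $f$ maps it onto $[0,2K]$. Therefore

$$g^{s+1}(I)=[0,2K]\quad\text{for every symbol }I.\tag{4}$$

Since orbits that leave $V$ never return, the subshift $\Sigma$ of admissible sequences is mixing. Each point of $(0,2K)$ has at least $M$ preimages under $f$ in $(0,2K)$. Thus $V_j$ has at least $M^{mj}$ components, and $\Sigma$ has entropy at least $m\ln M$.

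Now we turn to the array. Take $R=2K+3$ and $\eta$ small in Proposition 2. By Eq. (3), the box

$$D=X^N\times[-1,1]^N$$

is mapped into its interior by $H$, and every bounded set enters $D$ after finitely many iterations. Put $P=H^m$. After renaming $\eta$,

$$P(w,y)=(g(w_1),\dots,g(w_N),0)+E(w,y),\qquad|E|,\ \|DE\|\le\eta\ \text{ on }D.\tag{5}$$

We may take $\eta$ as small as we wish. Constants multiplying $\eta$ below depend only on $g$ and $N$; other constants may depend on $P$.

For an orbit $z(j)=P^jz$ in $D$, let the *exit time* $k_n\le\infty$ be the first $j$ with $w_n(j)\notin V$. For small $\eta$, three facts follow.

1. Before its exit, a SQUID follows an admissible sequence of symbols.
2. It never returns to $V$. Indeed, $g$ maps $\overline{X\setminus V}$ into $\overline{X\setminus V_{s-1}}$, which is a positive distance from $V$.
3. From time $k_n+s+1$ onward it stays in one interval $Q_a$. The letter $a$ depends only on the component of $X\setminus V$ entered at the exit, since $g^s$ maps that component into a single $Q_a$.

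The next two lemmas control all orbits.

**Lemma A (existence).** *Prescribe $y(0)\in[-1,1]^N$. For each SQUID prescribe one of the following:*

- *an infinite admissible sequence;*
- *an admissible word $I_0\dots I_{k-1}$ and a value $w_n(k)$ lying more than $\eta$ inside $g(I_{k-1})$;*
- *an initial value $w_n(0)\in X$, which counts as $k=0$.*

*Then some orbit in $D$ realizes these data. Likewise, there is a two-sided orbit on which the SQUIDs in $S$ follow any given two-sided admissible sequences, while each other SQUID stays in a given $\overline{Q_a}$.*

*Proof.* Consider all sequences $z(j)\in D$ that satisfy the prescriptions. They form a product of compact intervals. While the symbols of SQUID $n$ are prescribed, update it backward:

$$w_n(j)\mapsto(g|_{I_j})^{-1}\big(w_n(j+1)-E_n(z(j))\big).$$

Keep the prescribed values fixed, and update all remaining entries forward by Eq. (5). For small $\eta$ this is a continuous map of the product into itself. The Schauder–Tychonoff theorem gives a fixed point, which is an orbit. The two-sided case is identical. ∎

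**Lemma B (comparison).** *Consider two orbits in $D$ for $j_0\le j\le j_1$. Suppose each SQUID satisfies one of two conditions:*

- *at time $j_0$ it lies in the same component of $X\setminus V$ in both orbits;*
- *it has the same symbols in both orbits at times before $j_1$ and, if it exits before $j_1$, the same exit time and exit value.*

*Let $\alpha$ bound the differences at $j_0$ of $y$ and of the SQUIDs of the first kind. Let $\alpha'$ bound the differences at $j_1$ of the SQUIDs with $k_n\ge j_1$. Then*

$$|z(j)-z'(j)|\le C\big(\alpha\,2^{-(j-j_0)}+\alpha'\,2^{-(j_1-j)}\big).\tag{6}$$

*Proof.* For SQUIDs of the first kind set $k_n=j_0$. Call $w_n$ *free* for $j<k_n$ and *captured* afterward. The coordinates of $y$ are always captured.

Let $\mu=\max_X|g'|$. Multiply the difference in a captured $w_n(j)$ by $(3\mu)^{-\min(j-k_n,s+1)}$. Denote the resulting differences by $d_i(j)$ and their maximum norm by $\|d(j)\|$. This norm is uniformly equivalent to the original one. With $\eta'=(3\mu)^{s+1}\eta\le1/10$, the mean value theorem gives

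$$\begin{aligned}|d_i(j+1)|&\ge3|d_i(j)|-\eta'\|d(j)\|&&\text{if }i\text{ is free at time }j,\\|d_i(j+1)|&\le\tfrac13|d_i(j)|+\eta'\|d(j)\|&&\text{if }i\text{ is captured at time }j.\end{aligned}\tag{7}$$

We may assume $\alpha,\alpha'>0$. The bracket in Eq. (6) changes by at most a factor of two per step. Let $c$ be the largest ratio of $\|d(j)\|$ to this bracket.

If $c>1$, it is attained neither at the boundary data nor at an exit, where the difference vanishes. Then Eq. (7) gives $c\le(2+\eta')c/3$ or $c\le2(1/3+\eta')c$. Both are impossible, so $c\le1$. ∎

Inequalities (7) also hold for tangent vectors.

**Proof of (a), except for the measure statement.** For each pattern $\ell$, the map $P$ contracts the box $\prod_n\overline{Q_{\ell_n}}\times[-1,1]^N$ into itself. It has a unique fixed point $z_\ell$ there, within $O(\eta)$ of $(\ell,0)$.

The point $H(z_\ell)$ is also fixed by $P$ and is close to $(f(\ell),0)$. Hence $H(z_\ell)=z_{f(\ell)}$, and Proposition 2 gives the records. If all SQUIDs exit, the orbit converges to some $z_\ell$. We call the other orbits *undecided*. Subsection B shows that they have measure zero.

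**Proof of (b).** Let $\Gamma(S,\ell)$ consist of the two-sided orbits in $D$ on which the SQUIDs in $S$ stay in $V$ and the others stay in $\overline{Q_{\ell_n}}$. By Lemmas A and B, coding by symbols is a conjugacy with $\Sigma^{S}$. Its entropy is at least $|S|m\ln M$ per iterate of $P$, and one iterate lasts $m/2$ drive periods.

Consider the cone of tangent vectors whose captured part is no larger than their free part. By Eq. (7), this cone is mapped strictly into itself and expanded by at least $3-\eta'$. A vector whose image lies outside the cone is contracted by a factor at most $1/3+\eta'$. Thus $\Gamma(S,\ell)$ is hyperbolic with $|S|$ unstable directions.

For an undecided orbit, take $S=\{n:k_n=\infty\}$ and let $\ell$ be the letters of the other SQUIDs. Lemma B with $j_1\to\infty$ shows that the orbit converges to an orbit of $\Gamma(S,\ell)$ with the same future symbols. These sets are nonattracting because the undecided orbits have measure zero. ∎

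### B. SIGNATURES OF TRANSIENT CHAOS

We use a standard consequence of the existence of Gibbs measures [20]. If $\Theta$ is Hölder continuous on a mixing subshift of finite type, there is a number $\kappa(\Theta)$ such that

$$\sum_{\text{words of length }k}\exp\Big(-\sum_{j<k}\Theta_j\Big)\asymp e^{-\kappa(\Theta)k}.\tag{8}$$

Here $\Theta_j$ is evaluated on the $j$-th shift of any admissible extension of the word. Clearly $|\kappa(\Theta)-\kappa(\Theta')|\le\sup|\Theta-\Theta'|$.

For $\Theta=\ln|g'|$, denote the summand of a word $\omega$ by $W(\omega)$ and the rate by $\kappa_0$. By bounded distortion, the sum is comparable to the length of $V_{s+k-1}$. Each component of $V_j$ loses at least a fixed fraction of its length on passing to $V_{j+1}$. Hence $\kappa_0=m\kappa_f>0$.

**A volume estimate.** Fix $y(0)$ and an integer $t$, and put $k_n'=\min(k_n,t)$. Divide the initial values $w(0)$ into *cells* according to the times $k'_n$ and the words $\omega_n$ followed before these times. On each cell the map

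$$\Phi:w(0)\mapsto\big(w_n(k_n')\big)_{n=1}^N$$

is injective, by Lemma B with $\alpha=\alpha'=0$.

To compute its Jacobian, introduce the intermediate maps $\Phi_j(w(0))=(w_n(\min(k_n',j)))_n$. Let $\mathcal T_j$ be the space of perturbations at time $j$ that leave $y(0)$ and all exit values attained so far unchanged. By induction using Eq. (7), $\mathcal T_j$ is a graph of slope at most one over the free coordinates.

In those coordinates $DP$ acts as $\operatorname{diag}(g'(w_n(j)))+O(\eta)$. Let $\Delta_j$ be the absolute value of this determinant. The passage from $D\Phi_j$ to $D\Phi_{j+1}$ is block triangular and leaves the exit values unchanged. Therefore

$$|\det D\Phi|=\prod_{j<t}\Delta_j,\qquad\Delta_j=e^{O(\eta)}\prod_{n:\,k_n>j}|g'(w_n(j))|.$$

The inverse branches of $g$ contract by $1/3$. So $w_n(j)$ is within $O(\eta+3^{-(k'_n-j)})$ of an unperturbed orbit with the same word. Changing variables gives

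$$\operatorname{vol}(\text{cell})\le C\prod_nW(\omega_n)\,e^{C\eta k_n'}.\tag{9}$$

Put $\kappa_1=\kappa_0-C\eta>0$. Summing over words and exit times, and integrating over $y(0)$, we obtain

$$\operatorname{vol}\{z\in D:\text{at least }r\text{ SQUIDs have }k_n\ge t\}\le Ce^{-r\kappa_1t}.\tag{10}$$

With $r=1$ and $t\to\infty$, the undecided orbits have measure zero. This completes (a).

**Proof of (c).** On $\Gamma(\{n\},\ell)$, let $\Theta^{n,\ell}$ be the logarithm of the factor by which $DP$ stretches the $w_n$ component of the unstable direction. This function is Hölder continuous. It differs by $O(\eta)$ from $\ln|g'|$ on the unperturbed orbit with the same symbols. Hence

$$\kappa_P:=\min_{n,\ell}\kappa(\Theta^{n,\ell})=\kappa_0+O(\eta),$$

and we may assume $2\kappa_1>\kappa_P$.

Consider an orbit on which only SQUID $n$ has $k_n\ge t$. Let the last of the others exit at time $u<t$, and let $\ell$ be their letters. By Lemma B, applied from time $u+s+1$, the orbit is within $C(2^{-(j-u)}+2^{-(t-j)})$ of an orbit of $\Gamma(\{n\},\ell)$ with the same symbols for $u\le j<t$.

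On this interval $\mathcal T_j$ is a line. After the first $s+1$ steps, $DP$ contracts differences between slopes of lines in the cone by a factor $1/12+O(\eta)$. It also depends Lipschitz continuously on the base point. The differences between the slopes of $\mathcal T_j$ and of the unstable direction therefore have a bounded sum. It follows that

$$\prod_{u\le j<t}\Delta_j\asymp\exp\sum_{u\le j<t}\Theta^{n,\ell}_j,\tag{11}$$

uniformly in the orbit, $u$ and $t$.

We use Eqs. (8) and (11) for times after $u$. For the first $u$ steps we use the estimate behind Eq. (9), noting that two SQUIDs have exit time at least $u$. Together with Eq. (10) for $r=2$, this gives

$$\operatorname{vol}\{\max_nk_n\ge t\}\le Ce^{-2\kappa_1t}+C\sum_{u<t}e^{-2\kappa_1u}e^{-\kappa_P(t-u)}\le Ce^{-\kappa_Pt}.\tag{12}$$

For the lower bound, take a minimizing pair $(n,\ell)$ and start the other SQUIDs in their intervals $Q_a$. Let SQUID $n$ follow any admissible word of length $t$. By Lemma A, the image of this set under $\Phi$ contains the product of those intervals with a successor symbol of the word. The volume of this product is bounded below. Equations (8) and (11) with $u=0$ now give the lower bound $ce^{-\kappa_Pt}$.

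Before the last exit, the orbit is a definite distance from every $z_\ell$. After it, the orbit converges at a uniform exponential rate. Thus $\tau=(mT/2)\max_nk_n+O(1)$.

A sufficiently large ball contains $D$ and is mapped into $D$ by a fixed iterate, whose Jacobian is bounded above and below there. This proves (c) with $\kappa=2\kappa_P/(mT)$. ∎

Since $\kappa_f$ depends on neither $N$ nor $\Lambda$, the decay rate per period is nearly independent of the size and geometry of the array. Along the family (2), the lifetime $1/\kappa$ is of order $1/\gamma$. Reference [8] fitted an exponent of about $0.92$ for the dependence on damping, although it held $\Omega$ fixed.

### C. BASINS OF ATTRACTION FOR A SYSTEM OF $N$ SQUIDS

**Proof of (d).** A point whose SQUIDs all exit is interior to a basin. Let $z$ instead be undecided, with data $(S,\ell)$. Since $P$ is a diffeomorphism, we may replace $z$ by a later iterate. We can thus assume that $z\in D$ and that each SQUID outside $S$ lies in its open interval $Q_{\ell_n}$. All nearby points then have the same letters outside $S$.

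It remains to realize every choice of letters on $S$. By Eq. (4), each symbol $I$ contains an open set attracted by $g$ to any given letter $a$. Follow one such point until it exits. This gives an admissible word starting with $I$ and an exit value with letter $a$. We can take the exit value in the interior of the image of the last symbol. There are finitely many pairs $(I,a)$, so these data meet the conditions of Lemma A for small $\eta$.

For each $n\in S$, prescribe the symbols of $z$ up to time $t$ and continue with the word leading to the desired letter. Keep $y(0)$ and the other initial values unchanged. Lemma A gives a point in the desired basin, and Lemma B places it within $C2^{-t}$ of $z$. Letting $t\to\infty$ proves the count.

Different patterns describe the same attractor of the period map exactly when they are related by a power of $f^2$. If $q$ is even, the letters $0,a_1,a_2$ lie on three different cycles of $f^2$. Assigning them to one SQUID in $S$ gives three different attractors whose basins accumulate at $z$. Every boundary point is therefore a Wada point. ∎

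Part (d) also marks the limit of the Wada property in this regime. Points with $|S|=N$ border all basins, whereas points with $|S|=1$ border only $q+1$ of them. The basins thus do not all share one boundary.

**Proof of (e).** By Eq. (3), the Lipschitz constant of $P$ on $D$ is at most $L_P=(K+1)^m$.

Fix $y(0)$ and values $w_2(0),\dots,w_N(0)\in Q_0$, and vary $w_1(0)$. By Lemma A, the undecided points on this segment realize every infinite admissible sequence. Two points whose sequences first differ at time $t$ are at least $cL_P^{-t}$ apart. The coding is therefore a Lipschitz map onto the one-sided subshift with metric $L_P^{-t}$.

The Hausdorff dimension of that subshift is its entropy divided by $\ln L_P$ [21], which is at least $\ln M/\ln(K+1)$. This bound holds on a $(2N-1)$-dimensional open family of parallel segments. A set that meets a positive-measure family of parallel lines in dimension at least $d$ has dimension at least $2N-1+d$ [22]. This gives the lower bound.

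For the upper bound, note that a coordinate which never exits stays a fixed distance $c$ inside $V$, because $g(\partial V)$ is a positive distance from $V$. A point of $D$ within distance $d$ of $\mathcal B\cap D$ therefore has $\max_nk_n\ge\ln(c/d)/\ln L_P$. By Eq. (12), these points occupy a volume at most $Cd^{\,\kappa_P/\ln L_P}$.

Hence $\mathcal B\cap P(D)$ has upper box dimension at most $2N-\kappa_P/\ln L_P$. The set $\mathcal B$ is a countable union of diffeomorphic images of this set, and the upper bound follows. ∎

The lower bound in (e) tends to $2N$ as $K\to\infty$. We finally describe how closely the SQUIDs synchronize and how often chimeras form.

**Corollary 4.** *The parameters in Theorem 3 can be chosen so that the following hold.*

*(i) In the dipole chain, every mirror-symmetric pattern has $\phi_n(t)=\phi_{N+1-n}(t)$ for all $t$. In particular, the trimer has stable chimeras whose outer fluxes coincide exactly.*

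*(ii) There is an open set of parameters with $\lambda_0\ne0$ on which Theorem 3 holds and SQUIDs with equal letters satisfy $|\phi_n(t)-\phi_{n'}(t)|<\delta$ at all times.*

*(iii) Let $\pi_a>0$ be the fraction of $X$ attracted by $g$ to $a$. For initial conditions uniform in $D$, the distribution of final patterns is within $\delta$, in total variation, of the product distribution $\prod_n\pi_{\ell_n}$. If $q=1$, both weights equal $1/2$.*

*Proof.* For (i), reflection commutes with $P$, and $z_\ell$ is the only fixed point in its box.

For (ii), apply the theorem at $\Lambda=\mathbb 1$. All permutations are then symmetries, so equal letters give identical fluxes. The estimates of Proposition 2 persist for small $\lambda_0$, and the periodic solutions depend continuously on the parameters.

For (iii), a point with no $w$ coordinate in the null set $J$ has its unperturbed pattern once $\eta$ is small enough. Dominated convergence gives the claim. If $q=1$, the reflection $w\mapsto2K-w$ commutes with $f$ and exchanges the two letters. ∎

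For $N=3$ and $q=1$ we recover the outcomes of Ref. [8]: synchrony, and three chimera types labeled by the position of the unsynchronized SQUID. Each has probability within $\delta$ of $1/4$. For general $N$, the limiting probability of a synchronous outcome is $\sum_a\pi_a^N$, which decays exponentially with the size of the array.

## IV. CONCLUSIONS

We have proved that transient chaos generates chimeras in the sinusoidally driven SQUID array, for every $N\ge3$ and every positive definite coupling matrix. The proof identifies all attractors and all chaotic saddles. It also gives the exponential escape law, the list of basins at each boundary point, and bounds on the dimension of the boundary.

The result has limitations. The drive is strong and slow, the SQUIDs are strongly hysteretic, and the threshold on $\gamma$ is not explicit. The theorem does not cover the particular parameter values simulated in Ref. [8], for which the evidence remains numerical. At a prescribed coupling, synchrony between SQUIDs not related by symmetry is established only stroboscopically. Corollary 4(ii) extends it to all times at weak coupling.

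It would be interesting to know whether other drive periods, at which the normal modes do not recur, give a single boundary common to all basins or lifetimes that grow rapidly with $N$.

## APPENDIX A: Proof of the Reduction

Fix $\varepsilon\in(0,1)$. Until the last step, limits are taken as $\gamma\to0$, and constants may depend on $\varepsilon$, $K$ and $\Lambda$.

**Choice of parameters.** Let $U(t)$ be the propagator of $\ddot x+\Lambda^{-1}x=0$, and let $c_n=\sum_{n'}\Lambda_{nn'}$.

For finitely many real frequencies and any tolerance, the times at which all their phases lie within that tolerance of $2\pi\mathbb Z$ have bounded gaps. This is recurrence of a linear flow on a torus, and it requires no independence of the frequencies. Letting the tolerance tend to zero slowly enough, we can choose $h$ and $\sigma$ with

$$h=\frac{2\ln(1/\varepsilon)}{\gamma}(1+o(1)),\quad U(h)\to U(\varepsilon),\qquad\sigma=\frac{1+o(1)}\gamma,\quad\sigma c_n\to0\pmod{2\pi}.$$

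Set

$$\Omega=\frac\pi h,\qquad A=2\pi\phi_{ac}=\frac{\sigma}{\Omega^2},\qquad b=2\pi\beta=\frac K{\varepsilon^2}\sqrt{\frac\sigma{2\pi}}.$$

These parameters have the sizes (2). Changing $A$ by less than $2\pi$ changes $\sigma$ by $O(\gamma^2)$. We may therefore also require $A\equiv K-\pi/4\pmod{2\pi}$.

**Removing the linear response.** For $b=0$, the periodic solution for $2\pi\phi$ is $p(t)=A\operatorname{Re}(\chi e^{i\Omega t})$, where

$$\chi=\big(\mathbb 1-(\Omega^2-i\gamma\Omega)\Lambda\big)^{-1}(1,\dots,1)^{\top},\qquad\chi_n=1+(\Omega^2-i\gamma\Omega)c_n+O(\gamma^4).$$

Thus $p_n(t)=A_n\cos\Omega(t-t_n)$, with

$$A_n=A+\sigma c_n+O(\gamma),\qquad t_n=O(\gamma),\qquad p_n(0)=A_n+O(\gamma).$$

The deviation $x=2\pi\phi-p$ obeys

$$\ddot x+\gamma\dot x+\Lambda^{-1}x=-b\sin(x+p),$$

with the sine taken componentwise. Since $p(t+h)=-p(t)$, the function $-x(t+h)$ is a solution whenever $x(t)$ is.

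Let $\mathsf L$ be the matrix of the linear system for $(x,\dot x)$. The damped frequencies differ from the undamped ones by $O(\gamma^2)$. Hence $e^{\pm t\mathsf L}$ is bounded for $|t|\le h/2$, and $e^{h\mathsf L}\to\varepsilon U(\varepsilon)$.

Put $\zeta(t)=e^{-t\mathsf L}(x,\dot x)$ and $\zeta_0=\zeta(-h/2)=(x_0,v_0)$. Define

$$H(\zeta_0)=-e^{h\mathsf L}\zeta(h/2).$$

By the symmetry just noted, $H^2$ is the period map.

**The oscillatory integral.** For $|t|\le h/2$ let

$$Z_n(t)=b\int_{-h/2}^te^{ip_n(t')}dt',\qquad Z_n^*=Z_n(h/2),\qquad R_n(t)=Z_n(t)-Z_n^*\,\mathbf 1_{t>0}.$$

On this interval $|\dot p_n|\ge\sigma|t-t_n|/4$, and $\dot p_n$ has a bounded number of monotone pieces. We integrate by parts for $|t|\ge\gamma^{1/2}$ and use the trivial bound in the remaining window. This gives

$$|R_n(t)|\le C\min\big(1,\gamma^{1/2}/|t|\big),\qquad\int|R_n|\,dt\le C\vartheta,\qquad\vartheta=\gamma^{1/2}\ln(1/\gamma).$$

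Substitute $t=t_n+\xi/\sqrt\sigma$. The phase $p_n-A_n$ tends to $-\xi^2/2$ for bounded $\xi$, and the preceding bound controls the tails uniformly. The Fresnel integral therefore yields

$$Z_n^*\to K\varepsilon^{-2}e^{i\theta},\qquad\theta=K-\pi/2.$$

**Convergence to a kick.** Let $\mathbf e_n$ be the unit vector of the $n$-th velocity, and put $u_n(t)=e^{-t\mathsf L}\mathbf e_n\,e^{ix_n(t)}$. Then $\dot\zeta=-\operatorname{Im}\sum_nu_n\dot Z_n$. Integration by parts gives

$$\zeta(t)-\zeta_0=-\operatorname{Im}\sum_n\Big[u_n(0)Z_n^*\mathbf 1_{t>0}+u_n(t)R_n(t)-\int_{-h/2}^t\dot u_nR_n\,dt'\Big].\tag{A1}$$

We have $|u_n|\le C$ and $|\dot u_n|\le C(1+|\zeta|)$. Since $\vartheta\to0$, Eq. (A1) implies $\sup|\zeta|\le C(1+|\zeta_0|)$.

The vector $u_n(0)$ has no position component, so $x(0)=x_0+O(\vartheta)(1+|\zeta_0|)$. Also $R_n(h/2)=0$. Consequently, uniformly over all $\zeta_0$,

$$\zeta(h/2)=\big(x_0,\ v_0-K\varepsilon^{-2}\sin(x_0+\theta)\big)+o(1)(1+|\zeta_0|).\tag{A2}$$

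To treat derivatives, take $\zeta_0$ in a bounded set and differentiate Eq. (A1) in a unit direction $\delta\zeta_0$. This replaces $u_n$ by $iu_n\delta x_n$. With $Y=\sup|\delta\zeta|$, the integral term is $O(\vartheta Y)$.

The position component at $t=0$ gives $\delta x(0)=\delta x_0+O(\vartheta Y)$. Next multiply the differentiated equation by $e^{t\mathsf L}$ and take its position component. The term containing $R_n(t)$ drops out, leaving $|\delta x(t)|\le C+C\vartheta Y$.

Substituting back gives $Y\le C+C\vartheta Y$, so $Y$ is bounded. Evaluating at $t=h/2$ now shows that the convergence in Eq. (A2) holds in $C^1$ on bounded sets.

**The limiting map.** As $\gamma\to0$, the map $H$ tends in the above senses to

$$(x,v)\mapsto-\varepsilon U(\varepsilon)\big(x,\ v-K\varepsilon^{-2}\sin(x+\theta)\big).$$

With $\nu=\Lambda^{-1/2}$, the propagator is

$$U(\varepsilon)=\begin{pmatrix}\cos\varepsilon\nu&\nu^{-1}\sin\varepsilon\nu\\-\nu\sin\varepsilon\nu&\cos\varepsilon\nu\end{pmatrix},\qquad\nu^{-1}\sin\varepsilon\nu=\varepsilon\mathbb 1+O(\varepsilon^3).$$

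Introduce $w_n=x_n+K$ and $y=\varepsilon^{3/2}v$. Since $\sin(x_n+\theta)=-\cos w_n$, the limiting map equals

$$F(z)+O(\varepsilon^{1/2})(1+|z|),$$

and its derivative differs from $DF$ by $O(\varepsilon^{1/2})$. The constants here are independent of $\varepsilon$. Choosing first $\varepsilon$ and then $\gamma$ small gives Eq. (3), with room to spare. Moreover,

$$2\pi\phi_n(0)=w_n-K+A_n+o(1)\equiv w_n-\pi/4+o(1)\pmod{2\pi}.$$

Finally, $H$ is the sum of a bounded map and the linear map $-e^{h\mathsf L}$, whose norm in these coordinates is $O(\varepsilon^{1/2})$. The bound on the first part is locally uniform in the parameters. Thus the first estimate in Eq. (3) persists for large $|z|$ under small changes of the parameters, and on bounded sets all estimates persist by continuity. Every step respects the permutation symmetries of $\Lambda$. ∎

## References

1. Y. Kuramoto and D. Battogtokh, Nonlinear Phenom. Complex Syst. 5, 380 (2002).
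2. P. Ashwin and O. Burylko, Chaos 25, 013106 (2015).
3. M. Wolfrum and O. E. Omel'chenko, Phys. Rev. E 84, 015201(R) (2011).
4. Y.-C. Lai and T. Tél, *Transient Chaos* (Springer, 2011).
5. J. Kennedy and J. A. Yorke, Physica D 51, 213 (1991); H. E. Nusse and J. A. Yorke, Physica D 90, 242 (1996).
6. N. Lazarides, G. Neofotistos and G. P. Tsironis, Phys. Rev. B 91, 054303 (2015).
7. J. Hizanidis, N. Lazarides and G. P. Tsironis, Phys. Rev. E 94, 032219 (2016).
8. A. Banerjee and D. Sikder, "Transient chaos generates small chimeras," arXiv:1809.02420.
9. J. Shena, N. Lazarides and J. Hizanidis, "Synchronization transitions in a hyperchaotic SQUID trimer," arXiv:2107.02879.
10. V. Santos et al., "Riddling: Chimera's dilemma," arXiv:1807.08668.
11. E. S. Medeiros, O. Omel'chenko and U. Feudel, "Chimera states emerging from dynamical trapping in chaotic saddles," arXiv:2307.06918.
12. M. Agaoglou, V. M. Rothos and H. Susanto, Chaos Solitons Fractals 99, 133 (2017).
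13. J.-B. Bardet and B. Fernandez, "Extensive escape rate in lattices of weakly coupled expanding maps with holes," arXiv:1006.5528.
14. R. Graham, M. Schlautmann and D. L. Shepelyansky, Phys. Rev. Lett. 67, 255 (1991).
15. Q. Wang and L.-S. Young, Commun. Math. Phys. 225, 275 (2002).
16. R. S. MacKay and J.-A. Sepulchre, Physica D 82, 243 (1995).
17. C. Bick and P. Ashwin, Nonlinearity 29, 1468 (2016).
18. S. Aubry and G. Abramovici, Physica D 43, 199 (1990).
19. W. de Melo and S. van Strien, *One-Dimensional Dynamics* (Springer, 1993), Sections II.6 and III.5.
20. R. Bowen, *Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms*, Lecture Notes in Mathematics 470 (Springer, 1975), Chapter 1.
21. H. Furstenberg, Math. Systems Theory 1, 1 (1967).
22. P. Mattila, *Geometry of Sets and Measures in Euclidean Spaces* (Cambridge University Press, 1995), Theorem 7.7.
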